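\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}

\title{On smooth specializations of hypersurfaces\\ of arbitrary degree}
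\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper concerns the following question, which Mori raised in 1975 \cite[p.~642]{mori}.

\begin{question}\label{question}
Is every smooth specialization of a hypersurface of prime degree and dimension $n\geq 3$ a hypersurface?
\end{question}

In characteristic zero the answer is positive in degrees $2$ and $3$, by work of Brieskorn \cite{brieskorn} and Fujita \cite{fujita}. Ottem and Schreieder \cite{OS} proved the same for quintics and for septic threefolds, by going through the possible images of the limit of the embedding. The analogous statements for curves and surfaces are false \cite{horikawa,griffin,DS}. See \cite{DLT} for a recent discussion.

For composite degrees Mori found specializations which are not hypersurfaces, and his construction can be iterated. Let $2\leq b_1<\dots<b_r=d$ be integers with $b_i\mid b_{i+1}$. By a \emph{Mori tower} of degree $d$ we mean a weighted complete intersection
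$$
Z(g_1,\dots,g_r)\subset \PP(1^{n+2},b_1,\dots,b_{r-1}),
$$
polarized by $\OO(1)$, of the following shape. In coordinates $x_0,\dots,x_{n+1},y_1,\dots,y_{r-1}$, the form $g_i$ has degree $b_i$, involves only the $x_l$ and $y_1,\dots,y_{i-1}$, and is monic in $y_{i-1}$ if $i\geq2$. Replacing $g_i=0$ by $g_i=ty_i$ for $i<r$ deforms a Mori tower to a hypersurface of degree $d$. If $d$ is prime, then $r=1$ and the tower is a hypersurface.

Catanese and Lee \cite{CL} showed over $\mathbb C$ that such iterated coverings are the only limits, \emph{provided that the embeddings specialize to a morphism}. The difficulty in Question~\ref{question} is therefore the possibility of base points. We prove two results which exclude base points, with no bound on the degree and in every dimension $n\geq 3$.

Let $R$ be a complete discrete valuation ring with algebraically closed residue field $k$. Let $\cX\to\Spec R$ be smooth and projective, with special fibre $X$, and suppose that the generic fibre is a hypersurface of degree $d\geq2$ in $\PP^{n+1}$. The hyperplane bundle extends to a line bundle $\cL$ on $\cX$, with restriction $L$ to $X$. The sections of $\cL$ define a rational map
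$$
\phi:X\dashrightarrow \PP^{n+1}_k .
$$
The \emph{non-finite locus} $T\subset X$ is the union of the base locus and of the curves contracted by $\phi$. Our main result is a purity theorem for this locus.

\begin{theorem}\label{thm:purity}
Let $n\geq 3$ and $d\geq 2$, and assume that $\operatorname{char}k=0$ or $\operatorname{char}k>d$. If $T$ has codimension at least three in $X$, then $T$ is empty and $(X,L)$ is a Mori tower. In particular, if moreover $d$ is prime, then $X$ is a hypersurface of degree $d$.
\end{theorem}

So even a single base point forces $\phi$ to degenerate along a subvariety of codimension at most two.

\begin{corollary}\label{cor}
Assume that $\operatorname{char}k=0$ or $\operatorname{char}k>d$, and that one of the following holds:
\begin{enumerate}[(a)]
\item $n\geq5$, and the curves contracted by $\phi$ sweep out a set of codimension at least three;
\item $n\geq 3$, the base locus is finite, and $\phi$ contracts no curve;
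\item $n\geq3$, and $X$ has no subvariety of positive dimension and of degree less than $d$.
\end{enumerate}
Then $(X,L)$ is a Mori tower, and $X$ is a hypersurface if $d$ is prime.
\end{corollary}

Our second result allows $\phi$ to contract divisors.

\begin{theorem}\label{thm:prime}
Let $n\geq3$, let $d$ be prime and assume that $\operatorname{char}k=0$. Suppose that $\phi$ is generically finite, with image $Y$, and that $\cL^m$ is globally generated on $\cX$ for some $1\leq m\leq\deg Y$, for instance for $m=2$. Then $X$ is a hypersurface of degree $d$.
\end{theorem}

Apart from their dimension, Horikawa's specializations of quintic surfaces satisfy the hypotheses of Theorem~\ref{thm:prime}. Hence they have no smooth analogue of this kind in any prime degree and any dimension $n\geq3$.

We do not answer Question~\ref{question} in full: both theorems carry a hypothesis on $\phi$ which we have not been able to remove. Section~\ref{sec:examples} says what is left.

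The proof of Theorem~\ref{thm:purity} has three steps. First, wherever $\phi$ is quasi-finite, the corresponding branch of its image is smooth. This is a local form of the theorem of Catanese and Lee, and it rests on extracting roots of monic polynomials, as in the work of Abhyankar and Moh \cite{AM}. Second, the Gauss map of the image extends to a finite morphism on all of $X$, \emph{including the base points of $\phi$}. For this we study the depth of a sequence of elementary modifications in the sense of Langton \cite{langton}. Third, finiteness of the Gauss map lets us factor the equation of the generic fibre in a uniform way along $X$. The cofactor trivializes a line bundle, and comparing degrees leaves no room for base points.

\section{Set-up and preliminary results}

\subsection{Notation}

We keep the notation of the introduction. Throughout, $n\geq3$, and $\operatorname{char}k$ is zero or greater than $d$. Let $t$ be a uniformizer of $R$ and $K=\Frac R$. The Picard group of the generic fibre is generated by $\OO(1)$, so $\cL$ is ample. Degrees of subvarieties of $X$ are taken with respect to $L$, and $L^n=d$.

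The $R$-module $H^0(\cX,\cL)$ has a basis $x_0,\dots,x_{n+1}$. It restricts to a basis of a subspace $V\subset H^0(X,L)$, whose base locus we call $B$. The set $T$ is closed, and $U=X\setminus T$ is the set of points at which $\phi$ is defined and quasi-finite. Let $Y$ be the closure of the image of $\phi$. It lies in no hyperplane. When $\phi$ is generically finite, we write
$$
Y=Z(g),\qquad b=\deg g\geq2,\qquad a=\deg\phi .
$$
Finally, $\cY=Z(F)\subset\PP^{n+1}_R$ is the closure of the generic fibre, and $\cY^\nu$, $Y^\nu$ are the normalizations. Zariski's main theorem shows that
\begin{equation}\label{eq:ZMT}
\cX\setminus T\longrightarrow \cY^\nu\quad\text{is an open immersion.}
\end{equation}

\subsection{Degrees of subvarieties}

Let $\ell\neq\operatorname{char}k$ be a prime. By the weak Lefschetz theorem and smooth proper base change, $H^{2r}(X,\mathbb Z_\ell(r))$ is generated by $L^r$ for $2r<n$. Hence $X$ has Picard number one, and
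\begin{equation}\label{eq:div}
\text{every subvariety of $X$ of codimension less than $n/2$ has degree divisible by $d$.}
\end{equation}

\begin{lemma}\label{lem:sections}
Let $0\leq r<n$, and suppose that all subvarieties of $X$ of codimension at most $r$ have degree at least $d$. Then any $r$ linearly independent elements of $V$ cut out an integral subscheme of codimension $r$, and their linear combinations are the only elements of $V$ which vanish on it.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Let $s_1,\dots,s_r$ be the given sections and $Z_i=Z(s_1,\dots,s_i)$. By induction $Z_{r-1}$ is integral and $s_r$ does not vanish on it. So $Z_r$ is Cohen--Macaulay of codimension $r$ and degree $d$. The hypothesis makes it irreducible and generically reduced, hence integral. If $s\in V$ vanishes on $Z_r$, then $s/s_r$ is a regular function on $Z_{r-1}$, hence a constant $c$. We conclude by applying the induction hypothesis to $s-cs_r$.
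\end{proof}

By \eqref{eq:div}, the lemma always applies with $r=1$. Thus two linearly independent elements of $V$ never vanish on the same prime divisor.

The next lemma is a version of an inequality in \cite[Section~1]{OS}.

\begin{lemma}\label{lem:ab}
If $\phi$ is generically finite, then $ab\leq d$, with equality only if $B=\emptyset$.
\end{lemma}

\begin{proof}
Let $W$ be the normalized blow-up of the base ideal. On $W$ we have $L=M+E$, where $M$ is the pullback of the hyperplane class and $E$ is an effective Cartier divisor, nonzero if $B\neq\emptyset$. Then
$$
d-ab=L^n-M^n=\sum_{i=0}^{n-1}L^iM^{n-1-i}E .
$$
Each term is non-negative, as $L$ and $M$ are nef. Since $W$ is finite over $X\times\PP^{n+1}$, the class $L+M$ is ample. If $E\neq0$, then $(L+M)^{n-1}E>0$, and so some term is positive.
\end{proof}

\subsection{Finite limits of hypersurfaces}

For a finite extension of domains $S\subset S'$, we write $[S':S]$ for the degree of the extension of fraction fields.

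\begin{lemma}\label{lem:length}
Let $D\subset C$ be a finite extension of Noetherian domains containing $R$. Assume that $D[1/t]=C[1/t]$ and that $C/t$ is a domain. Let $S$ be the image of $D$ in $C/t$. Then $\Spec D/t$ is irreducible, with reduction $\Spec S$, and its multiplicity is $[C/t:S]$. If $D/t$ is reduced, then $D=C$.
\end{lemma}

\begin{proof}
The map $\Spec C/t\to\Spec D/t$ is surjective, which gives the first claim. Let $\mathfrak p$ be the kernel of $D\to S$. The ring $D_{\mathfrak p}$ is one-dimensional and $C_{\mathfrak p}/D_{\mathfrak p}$ has finite length. Hence $D_{\mathfrak p}/t$ and $C_{\mathfrak p}/t$ have the same length over $D_{\mathfrak p}$, and the latter length is $[C/t:S]$.

If $D/t$ is reduced, then it injects into $C/t$, so multiplication by $t$ is injective on $C/D$. As this module is killed by a power of $t$, it vanishes.
\end{proof}

The following is an algebraic form of the structure theorem in \cite{CL}. We include a proof because we need it for local rings.

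\begin{lemma}\label{lem:tower}
Let $A\to C$ be a finite $R$-algebra map between Noetherian domains containing $R$, such that $A/t$ and $C/t$ are domains. Assume that:
\begin{enumerate}[(i)]
\item $A[1/t]\to C[1/t]$ is surjective, with nonzero principal kernel;
\item the kernel of $A/t\to C/t$ is a principal ideal $(g_1)$;
\item with $S_1=A/(t,g_1)$, the integer $m=[C/t:S_1]$ is invertible in $k$.
\end{enumerate}
Then there is a chain $S_1\subset\dots\subset S_r=C/t$ with $S_{i+1}=S_i[y_i]/(g_{i+1})$, where $g_{i+1}$ is monic in $y_i$ of degree at least two. If $A\to C$ is graded with $R$ in degree zero, then $y_i$ and $g_{i+1}$ can be chosen homogeneous, with $\deg y_i=\deg g_i$.
\end{lemma}

\begin{proof}
We use induction on $m$. Scale a generator of the kernel in (i) to an element $f\in A\setminus tA$. Since $t$ is prime, $f$ generates the kernel of $A\to C$. Put $D=A/(f)$. By Lemma~\ref{lem:length}, $f$ reduces modulo $t$ to a unit times $g_1^m$. If $m=1$, the same lemma gives $D=C$, and we are done.

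Let $m\geq2$, and choose $N$ with $t^NC\subset D$. No lift $\tilde g\in A$ of $g_1$ maps into $t^{N+1}C$. Otherwise it would map into $tD$, and $g_1$ would be divisible by $g_1^m$. So we can choose a lift whose image in $C$ is divisible by the largest possible power $t^e$, where $e\geq1$. Write this image as $t^ey_1$. The class of $y_1$ in $C/t$ is not in $S_1$: if it were the class of $\alpha\in A$, then $\tilde g-t^e\alpha$ would be a better lift.

Consider
$$
A'=A[y]/(\tilde g-t^ey)\longrightarrow C,\qquad y\mapsto y_1 .
$$
Since $g_1\neq0$ in the domain $(A/t)[y]$, the ring $A'$ has no $t$-torsion. Moreover $A'[1/t]=A[1/t]$ and $A'/t=S_1[y]$. So $A'$ and $A'/t$ are domains, and (i) holds for $A'$. As before, the kernel of $A'\to C$ is generated by an element $f'$ with nonzero reduction $\bar f'\in S_1[y]$.

The ring $A'/(f')\subset C$ is finite over $A$. Thus $\bar f'$ divides a monic polynomial in $S_1[y]$, and so its leading coefficient is a unit. Let $g_2$ be the minimal polynomial over $\Frac S_1$ of the class of $y_1$. By Lemma~\ref{lem:length}, $\bar f'$ is a unit times $g_2^{m'}$, where $m'=m/\deg_y g_2$. Since $m'$ is invertible, the coefficients of $g_2$ are polynomials in those of $g_2^{m'}$, as one sees by solving for them from the top down. Hence $g_2\in S_1[y]$.

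It follows that $g_2$ generates the kernel of $S_1[y]\to C/t$. Also $\deg_yg_2\geq2$, because the class of $y_1$ is not in $S_1$. So $m'<m$, and the induction hypothesis applies to $A'\to C$. In the graded case we make all choices homogeneous.
\end{proof}

\subsection{The case without base points}

\begin{proposition}\label{prop:bpf}
If $B=\emptyset$, then $T=\emptyset$ and $(X,L)$ is a Mori tower of degree $d$.
\end{proposition}

\begin{proof}
As $L$ is ample, $\phi$ is finite. The ring $C=\bigoplus_{i\geq0}H^0(\cX,\cL^i)$ is finite over $A=R[x_0,\dots,x_{n+1}]$, and $C[1/t]=K[x]/(F)$. The ring $C/t$ is a subring of the section ring of $(X,L)$ and agrees with it in large degrees. Since $a\leq d$, Lemma~\ref{lem:tower} applies with $g_1=g$ and $m=a$. The last equation has degree $ab=d$.
\end{proof}

\section{Extension of the Gauss map}\label{sec:gauss}

In this section and the next we assume that $\codim_XT\geq3$. In particular $\phi$ is generically finite.

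\subsection{A sequence of elementary modifications}

Let $\cJ$ be the bundle of first order jets of $\cL$ relative to $R$. It has rank $n+1$. Taking jets of sections gives a map
$$
\ev:\cE_0=H^0(\cX,\cL)\otimes_R\OO_\cX\longrightarrow\cJ ,
$$
which is surjective on the generic fibre. For $i\geq0$ we define coherent sheaves
$$
\cE_i=\{s\in t^{-i}\cE_0 : \ev(s)\in\cJ\},\qquad N_i=\ker\bigl(\cE_i/t\cE_i\to\cJ/t\cJ\bigr).
$$
Then $t\cE_{i+1}$ is the preimage of $N_i$ in $\cE_i$. So we have exact sequences
\begin{equation}\label{eq:mod}
0\longrightarrow\cE_i\longrightarrow\cE_{i+1}\longrightarrow N_i\longrightarrow0 .
\end{equation}
The sheaf $N=N_0\subset V\otimes\OO_X$ records the tangent hyperplanes of $Y$. Our aim is to show that it is a subbundle.

\subsection{The quasi-finite locus}

\begin{lemma}\label{lem:local}
Let $q\in U$ be a closed point.
\begin{enumerate}[(a)]
\item The image of $\widehat\OO_{\PP^{n+1}_k,\phi(q)}\to\widehat\OO_{X,q}$ is regular of dimension $n$. The pullback of the conormal bundle of this smooth branch of $Y$ is $N\otimes L^{-1}$.
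\item At $q$, every $\cE_i$ is locally free and every $N_i$ is an invertible $\OO_X$-module.
\item For $i\gg0$, the map $\cE_i\to\cJ$ is surjective at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=\widehat\OO_{\cX,q}$, and let $A_0\simeq R[[z_0,\dots,z_n]]$ be the completed local ring of $\PP^{n+1}_R$ at $\phi(q)$. The map $\cY^\nu\to\cY$ is finite and is an isomorphism over $K$. By \eqref{eq:ZMT}, the map $A_0\to C$ is therefore finite, and surjective after inverting $t$.

We perform successive N\'eron blow-ups, cf.\ \cite[Chapter~3]{BLR}. Suppose that $A_0\to C$ has been factored through a ring $A_i\simeq R[[z_0,\dots,z_n]]$. Let $D_i\subset C$ and $S^{(i)}\subset C/t$ be the images of $A_i$. The kernels of $A_i\to C$ and $A_i/t\to C/t$ are primes of height one, hence principal. Moreover
$$
[C/t:S^{(i)}]\leq[C/t:S^{(0)}]\leq a\leq d,
$$
so this degree is invertible in $k$. By Lemma~\ref{lem:tower}, the regular ring $C/t$ is free over $S^{(i)}$. Hence $S^{(i)}$ is regular, and we may choose the coordinates so that $S^{(i)}=A_i/(t,z_0)$.

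The image of $z_0$ in $C$ has the form $t(c+z_0')$, with $c\in R$ and $z_0'$ in the maximal ideal. We set
$$
A_{i+1}=R[[z_0',z_1,\dots,z_n]],\qquad z_0=t(c+z_0'),
$$
which continues the factorization.

Let $\Omega_i=\bigoplus_lC\,dz_l$ be the pullback of the module of continuous differentials of $A_i$ over $R$. Trivialize $\cL$ by one of the $x_l$ which does not vanish at $q$. Then $\ev\otimes C$ is the direct sum of the identity of $C$ and the differential $\Omega_0\to\Omega_{\cX/R}\otimes C$. We claim that
$$
\cE_i\otimes C=C\oplus\Omega_i\qquad\text{for all } i .
$$
Assume this for some $i$, and use the coordinates chosen above. The form $dz_0$ maps to a multiple of $t$. The forms $dz_1,\dots,dz_n$ map to linearly independent forms on the special fibre, since $C/t$ is generically separable over $S^{(i)}=k[[z_1,\dots,z_n]]$. So $N_i\otimes C$ is freely generated over $C/t$ by $dz_0$. Hence $\cE_{i+1}\otimes C$ is obtained by replacing $dz_0$ with $dz_0/t=dz_0'$. This proves the claim, and also (a) and (b).

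The $D_i$ form an ascending chain of submodules of the finite $A_0$-module $C$, so $D_{i+1}=D_i$ for some $i$. Then $z_0\in tD_i$, and so $D_i/t=S^{(i)}$ is reduced. Lemma~\ref{lem:length} gives $D_i=C$. Thus $A_i\to C$ is surjective, which implies (c).
\end{proof}

\subsection{The non-finite locus}

\begin{proposition}\label{prop:subbundle}
The sheaf $N$ is a line subbundle of $V\otimes\OO_X$ on all of $X$.
\end{proposition}

\begin{proof}
At every point $p\in T$, closed or not, $\OO_{\cX,p}$ is regular of dimension at least four. Away from $T$, Lemma~\ref{lem:local} shows that the $\cE_i$ are locally free and the $N_i$ are invertible on $X$.

\emph{Step 1. Every $\cE_i$ has projective dimension at most one, and every $N_i$ is invertible on $X$.}

Assume that $\cE_i$ has projective dimension at most one, as is the case for $i=0$. At the points of $T$ it has depth at least three, so $\cE_i/t\cE_i$ has depth at least two. The quotient of $\cE_i/t\cE_i$ by $N_i$ is torsion free on $X$. Hence $N_i$ also has depth at least two along $T$, and so it is the pushforward of its restriction to $U$. Since $X$ is smooth, this pushforward is invertible. An invertible $\OO_X$-module has projective dimension one over $\OO_\cX$. By \eqref{eq:mod}, the projective dimension of $\cE_{i+1}$ is at most one.

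\emph{Step 2. For $i\gg0$, the sheaf $\cE_i$ is locally free.}

The images of the $\cE_i$ in $\cJ$ form an ascending chain. By Lemma~\ref{lem:local}(c), for $i\gg0$ the image equals $\cJ$ outside $T$. By Step~1, $\cE_i$ is reflexive. So the kernel $\mathcal K$ of $\cE_i\to\cJ$ is reflexive of rank one, hence invertible. Along $T$, the sheaves $\mathcal K$ and $\cE_i$ have depth at least four and three, respectively, so $\cE_i/\mathcal K$ has depth at least three. As this sheaf agrees with $\cJ$ outside $T$, it equals $\cJ$. Thus $\cE_i$ is an extension of vector bundles.

\emph{Step 3. Conclusion.}

The kernel of a surjection from a vector bundle on $\cX$ to a line bundle on $X$ is a vector bundle. Descending through \eqref{eq:mod}, we find that $\cE_1$ is locally free. Now
$$
(V\otimes\OO_X)/N=\cE_0/t\cE_1
$$
has projective dimension one over $\OO_\cX$. It is therefore a maximal Cohen--Macaulay sheaf on the smooth variety $X$, and so it is locally free.
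\end{proof}

\begin{corollary}\label{cor:gauss}
The following hold.
\begin{enumerate}[(a)]
\item The line bundle $N^{-1}\otimes L$ is numerically equivalent to $\beta L$ for a rational number $\beta\leq b$.
\item There are open sets $U^\circ\subset U$ and $Y^\circ\subset Y^\nu$ such that $X\setminus U^\circ$ has codimension at least three and $\phi$ induces a finite morphism $U^\circ\to Y^\circ$ of degree $a$.
\end{enumerate}
\end{corollary}

\begin{proof}
The section $\sum_l x_l\otimes(\partial_lg)(x)$ of $V\otimes L^{b-1}$ is nonzero. It is killed by $\ev$, because $g(x)=0$ on $X$. So $N\otimes L^{b-1}$ has a nonzero section. Since $X$ has Picard number one, this proves (a).

By Proposition~\ref{prop:subbundle}, $N$ defines a morphism $\gamma$ from $X$ to the space of lines in $V$. Generically it is the composition of $\phi$ with the Gauss map of $Y$. It is not constant, since no nonzero element of $V$ has vanishing jet everywhere. As $X$ has Picard number one, $\gamma$ is finite.

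We have $k(\gamma(X))\subset k(Y)\subset k(X)$. Let $Y'$ be the normalization of $\gamma(X)$ in $k(Y)$. Then $\gamma$ factors through a finite morphism $\pi:X\to Y'$ of degree $a$. Put $Y^\circ=Y'\setminus\pi(T)$ and $U^\circ=\pi^{-1}(Y^\circ)$. The complement of $U^\circ$ has codimension at least three.

Since $Y'$ is normal and $\pi$ is finite and surjective, a rational function on $Y'$ is regular at $\pi(q)$ as soon as its pullback is regular at $q$. Applying this to the ratios of the $x_l$, we see that $\phi|_{U^\circ}$ descends to a morphism $Y^\circ\to Y^\nu$. This morphism is quasi-finite and birational, hence an open immersion.
\end{proof}

\section{Proof of Theorem \ref{thm:purity}}

\subsection{The degree formula}

\begin{proposition}\label{prop:unit}
The line bundle $L^d\otimes(N\otimes L^{-1})^a$ is trivial. In particular, $d=a\beta$.
\end{proposition}

\begin{proof}
It suffices to construct a nowhere vanishing section over $U^\circ$.

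Let $y\in Y^\circ$ be a closed point, with image $z\in\PP^{n+1}_R$, and let $A$ be the henselization of the local ring of $\PP^{n+1}_R$ at $z$. We dehomogenize by a coordinate, say $x_0$, which does not vanish at $z$. The prime factors of $F$ in $A$ correspond to the points of $\cY^\nu$ over $z$. Likewise, the prime factors of $g$ in $A/t$ correspond to the points of $Y^\nu$ over $z$.

Let $g_y$ be the factor of $g$ which belongs to $y$. Let $q_1,\dots,q_s$ be the points of $U^\circ$ over $y$, and let $f_1,\dots,f_s$ be the factors of $F$ which belong to them via \eqref{eq:ZMT}. By Lemma~\ref{lem:local}(a), $g_y$ defines a smooth divisor, and $dg_y$ generates $N\otimes L^{-1}$ at each $q_i$. By Lemma~\ref{lem:length}, $f_i$ reduces modulo $t$ to a unit times $g_y^{m_i}$, where $m_i$ is the local degree of $U^\circ\to Y^\circ$ at $q_i$. This morphism is finite, so $\sum m_i=a$. After multiplying $f=f_1\cdots f_s$ by a unit, we obtain a factorization
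\begin{equation}\label{eq:factor}
F=f\cdot f',\qquad f\equiv g_y^a \pmod t .
\end{equation}

Pull \eqref{eq:factor} back to the henselian local ring of $\cX$ at $q_i$. There $f$ vanishes, so $dF=f'\,df$ in the pullback of $\Omega_{\PP^{n+1}_R/R}$. The generic fibre is a smooth hypersurface, so $dF$ has no zeros on it. Hence $f'$ is invertible away from $t=0$. As $t$ is prime, $f'=t^eu$ for an integer $e\geq0$ and a unit $u$. Thus
$$
\theta=u|_X\cdot x_0^d\otimes(dg_y)^a
$$
generates $L^d\otimes(N\otimes L^{-1})^a$ at $q_i$.

This generator does not depend on the choices. Changing the dehomogenization leaves $u\cdot x_0^d$ unchanged. If $g_y$ is multiplied by a unit $\varepsilon$, then $f$ is multiplied by a lift of $\varepsilon^a$. So $u|_X$ is multiplied by $\varepsilon^{-a}$, while $(dg_y)^a$ is multiplied by $\varepsilon^a$.

It remains to see that these generators glue. The factorization \eqref{eq:factor} is defined on an \'etale neighbourhood of $z$. After shrinking this neighbourhood, $Z(t,g_y)$ is \'etale over $Y^\circ$, and the normalization of $Z(f)$ is open and closed in the pullback of $\cY^\nu$. Since $U^\circ\to Y^\circ$ is finite, we may also assume that the special fibre of this normalization is $U^\circ\times_{Y^\circ}Z(t,g_y)$. Then \eqref{eq:factor} is the prescribed factorization at every closed point of $Z(t,g_y)$. So $\theta$ is a section on an \'etale neighbourhood of $q_i$ whose value at each closed point is given by the construction above. These sections agree on overlaps, and they descend to $U^\circ$.
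\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purity}]
Proposition~\ref{prop:unit}, Corollary~\ref{cor:gauss}(a) and Lemma~\ref{lem:ab} give
$$
d=a\beta\leq ab\leq d .
$$
So $ab=d$, and $B=\emptyset$ by Lemma~\ref{lem:ab}. The theorem follows from Proposition~\ref{prop:bpf}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
In each case we check that $T$ has codimension at least three.

In case (a), Lemma~\ref{lem:sections} applies with $r=2$, by \eqref{eq:div}. So two independent elements of $V$ cut out an integral subscheme of codimension two which is not contained in $B$. Hence $B$ has codimension at least three, and so does $T$.

In case (b), $T$ is finite.

In case (c), Lemma~\ref{lem:sections} applies with $r=n-1$. So at most $n-1$ independent elements of $V$ vanish on any given curve. But $n+1$ independent elements vanish on a curve which lies in $B$ or is contracted by $\phi$. We are therefore in case (b).
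\end{proof}

\section{Proof of Theorem \ref{thm:prime}}

Assume the hypotheses of Theorem~\ref{thm:prime}. By Proposition~\ref{prop:bpf}, it suffices to show that $B$ is empty, so we suppose that it is not. Then $2\leq b<d$ by Lemma~\ref{lem:ab}.

\subsection{A finite map to the cone over $Y$}

For $m<d$, the module $H^0(\cX,\cL^m)$ is a lattice in $K[x]_m$ which contains $R[x]_m$. The number of generators of the quotient is the dimension of the kernel of $k[x]_m\to H^0(X,L^m)$. For $m<b$ the two lattices are therefore equal, and all sections vanish on $B$. So the integer $m$ in the theorem equals $b$.

For $m=b$ the quotient is cyclic and nonzero. Hence $H^0(\cX,\cL^b)$ is generated by $R[x]_b$ and one section $y$, with $t^ey=\tilde g$ for some $e\geq1$ and some lift $\tilde g$ of $g$. By assumption the $x_l$ and $y$ have no common zero. We obtain a finite morphism
$$
\psi=(x,y):X\longrightarrow Z(g)\subset\PP(1^{n+2},b)
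$$
to the weighted cone over $Y$. The preimage of the vertex is $B$, which is thus finite. Let $Z=\psi(X)$, and let $j$ be the degree of $X\to Z$.

Put $S=k[x]/(g)$ and
$$
A=R[x,y]/(\tilde g-t^ey),\qquad C=\bigoplus_{i\geq0}H^0(\cX,\cL^i).
$$
Then $A[1/t]=K[x]$ and $A/t=S[y]$, and $A\to C$ is finite. As in the proof of Lemma~\ref{lem:tower}, its kernel is generated by an element $F'\in K^\ast F$ with nonzero reduction $\bar F\in S[y]$. By Lemma~\ref{lem:length}, the zero set of $\bar F$ is irreducible, and
\begin{equation}\label{eq:hP}
\bar F=h\cdot P^j\quad\text{in }(\Frac S)[y].
\end{equation}
Here $P$ is the minimal polynomial of $y|_X$ and $h\in S$ is the leading coefficient of $\bar F$. Comparing degrees gives $d=\deg h+jb\deg_yP$. So $j<d$, and as $d$ is prime,
\begin{equation}\label{eq:coprime}
\gcd(j,\deg h)=1 .
\end{equation}

\begin{lemma}\label{lem:j}
We have $j\geq2$. The divisor of $h$ on $Y^\nu$ is divisible by $j$, and $j$ divides $b$.
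\end{lemma}

\begin{proof}
If $j=1$, then the complete intersection $S[y]/(\bar F)$ is generically reduced, hence reduced. Lemma~\ref{lem:length} gives $C=A/(F')$. Then all sections of $\cL^i$ vanish on $B$ whenever $b\nmid i$. This contradicts the ampleness of $\cL$.

Let $\Gamma$ be a prime of height one in the normalization of $S$. The zero set of $\bar F$ is irreducible and dominates $\Spec S$, so some coefficient of $\bar F$ is a unit at $\Gamma$. Gauss's lemma, applied to \eqref{eq:hP}, shows that $j$ divides $\ord_\Gamma h$. The divisor of $h$ on $Y^\nu$ has degree $b\deg h$. So $j$ divides $b\deg h$, and $j\mid b$ by \eqref{eq:coprime}.
\end{proof}

\begin{lemma}\label{lem:fibres}
Every fibre of $\psi$ over a point other than the vertex has at most $j$ points.
\end{lemma}

\begin{proof}
Let $z\in Z$ be a closed point other than the vertex, and put $\cX'=\Proj A/(F')$. The morphism $\cX\to\cX'$ is the normalization, and it is an isomorphism over $K$. So the irreducible components of $\Spec\widehat\OO_{\cX',z}$ correspond to the points $q\in\psi^{-1}(z)$, and two of them meet only inside the special fibre. The special fibre of the component belonging to $q$ is the image of $\Spec\widehat\OO_{X,q}$. It is thus supported on a single branch of $Z$. Two components which meet in codimension one therefore give the same branch.

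The ring $\widehat\OO_{\cX',z}$ is a complete intersection. By Hartshorne's theorem \cite{hartshorne}, the spectrum of a Cohen--Macaulay local ring is connected in codimension one. Hence all components give the same branch, and only one point of the normalization $Z^\nu$ lies over $z$. The finite morphism $X\to Z^\nu$ has degree $j$ and normal target, so its fibres have at most $j$ points.
\end{proof}

\subsection{A contracted divisor}

The section $h$ defines a divisor of degree $d\deg h$ on $X$. By \eqref{eq:div} and \eqref{eq:coprime}, this divisor is not divisible by $j$. Choose a prime divisor $G\subset X$ with $j\nmid\ord_Gh$.

By Lemma~\ref{lem:j}, at every regular point of $Y^\nu$ the local equation $h$ is a unit times a $j$-th power. So the generic point of $G$ maps to the singular locus of $Y^\nu$, and the closure $\Sigma$ of $\phi(G)$ has dimension at most $n-2$. Since $\psi$ is finite, $\psi(G)$ has dimension $n-1$. It follows that $\psi(G)$ is the whole cone over $\Sigma$.

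Let $\sigma\in\Sigma$ be a closed point, say with $\sigma_0\neq0$. Choose an irreducible curve $C_\sigma\subset G$ which maps onto the ruling over $\sigma$. On this curve $x_l=(\sigma_l/\sigma_0)x_0$ for all $l$. So $x_0^b$ and $y$ define a morphism $C_\sigma\to\PP^1$ of degree $b\,(L\cdot C_\sigma)$. Its general fibre lies in a fibre of $\psi$. As $\operatorname{char}k=0$, Lemmas~\ref{lem:fibres} and \ref{lem:j} give
$$
b\,(L\cdot C_\sigma)\leq j\leq b .
$$
Therefore $L\cdot C_\sigma=1$.

It follows that $x_0$ has a simple zero on the normalization of $C_\sigma$. This zero maps to a point $p\in B$. Differentiating along the curve, we see that $\sigma$ lies in the projectivized image $\Lambda_p$ of
$$
(dx_0,\dots,dx_{n+1})_p:T_pX\longrightarrow k^{n+2}.
$$
The set $B$ is finite and $\Sigma$ is irreducible, so $\Sigma\subset\Lambda_p$ for a single point $p$. As $\dim\Lambda_p\leq n-1$, two linearly independent elements of $V$ vanish on $G$. This contradicts Lemma~\ref{lem:sections}, and completes the proof of Theorem~\ref{thm:prime}. \qed

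\section{Horikawa's surfaces and the remaining cases}\label{sec:examples}

In the family of quintic surfaces of Horikawa \cite{horikawa} and Griffin \cite{griffin}, reviewed in \cite[Section~7]{OS}, the bundle $L=K_X$ has one base point and $\phi$ has degree two onto a quadric cone. The bundle $\cL^2$ is globally generated, so Theorem~\ref{thm:prime} fails for $n=2$. In the notation of its proof we have $b=j=2$, and $h$ is a linear form cutting out a double line on the cone. What fails for surfaces is \eqref{eq:div}: members of $|L|$ can be reducible.

By Theorems~\ref{thm:purity} and \ref{thm:prime}, a counterexample to Question~\ref{question} in characteristic zero must have both of the following properties.
\begin{enumerate}[(i)]
\item The non-finite locus has codimension at most two. For $n=3$ this means that $X$ contains a curve of degree less than $d$ which is contracted by $\phi$ or lies in its base locus. For $n\geq5$ it means that contracted curves sweep out a subvariety of codimension at most two.
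\item Either $\phi$ is not generically finite, or the sections of $\cL^m$ for $1\leq m\leq\deg Y$ all have a common zero.
\end{enumerate}
We do not know whether such a specialization exists.

\end{document}
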